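# A SHORT PROOF OF THE EXCLUDED CLIQUE MINOR THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seen from any of its large walls, a graph with no $K_p$ minor can be drawn in a surface of bounded genus, apart from boundedly many deleted vertices and boundedly many vortices of bounded depth. This theorem is due to Robertson and Seymour, and Kawarabayashi, Thomas and Wollan proved it with explicit bounds. We give a much shorter proof of the explicit version, with somewhat better bounds. Besides elementary surface topology, we assume only Menger's theorem, the Erdős–Szekeres theorem and the two disjoint paths theorem. In particular, we do not assume the Flat Wall Theorem.

## 1. Introduction

We work with finite graphs, allowing loops and parallel edges. Forbidding a planar minor rules out large walls. Forbidding a large clique minor does not, and one would like to know how the rest of the graph is arranged around such a wall.

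### 1.1 The excluded clique minor theorem

Robertson and Seymour [11] answered this question. We prove their result in the following form, which is the main theorem of Kawarabayashi, Thomas and Wollan [8, Theorem 2.11]. The terms are defined in Section 2.

**Theorem 1.1.** *Let $r,p\ge0$ be integers, let $R=49152p^{24}r+p^{10^7p^{26}}$, and let $W$ be an $R$-wall in a graph $G$. Suppose that $W$ grasps no model of $K_p$. Then there are*

- *a set $A$ of at most $p^{10^7p^{26}}$ vertices,*
- *a surface $\Sigma$ of Euler genus at most $p(p+1)$,*
- *a $W$-central $\Sigma$-decomposition $\delta$ of $G-A$ of breadth at most $2p^2$ and depth at most $p^{10^7p^{26}}$, and*
- *an $r$-subwall of $W$ that avoids $A$ and is flat in $\delta$.*

### 1.2 Earlier proofs

The proof in [11] rests on much of the Graph Minors series. The proof in [8] occupies Sections 3–12 of that paper and also needs the Flat Wall Theorem and further lemmas from [7]. Arnon [1] showed that the notion of flatness in [7] needs a correction; nothing here depends on that notion.

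Gorsky, Seweryn and Wiederrecht [5] obtained polynomial bounds, by a considerably longer argument. Our bounds remain exponential. Hajiaghayi and JafariRaviz [6] gave an almost-linear-time construction, using tools from [5] and [8].

### 1.3 Outline

We gradually enlarge a drawing of part of $G$ in a surface with holes. The undrawn part of $G$ is attached to the holes. Progress is measured by the number of holes that cannot be filled, and by the number of disjoint *gadgets* found so far. Each gadget supplies one edge of a $K_p$ minor. Four things shorten the proof.

- **There is only one obstruction.** Handles, crosscaps, vortices and deleted vertices all yield gadgets, so we construct a clique minor only once (Lemma 4.1).
- **Deleted vertices are paid for by pigeonhole.** If deleting $Z$ is what flattens more than $|Z|$ separate places, then two of them attach to the same vertex of $Z$, and this is a gadget. This replaces the leap patterns of [8, Section 6] and the twenty-one-step induction of [8, Section 9].
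- **Only a small sample of a large linkage is flattened.** The paths between two sampled ones are then trapped in the flat part. This replaces [8, Section 7].
- **One lemma reroutes all crooked transactions and crosses** (Lemma 3.2).

Several ingredients are not new, although we prove them. Crooked transactions, Lemma 3.1 and Theorem 3.3 come from [9]. Our induction for Theorem 3.3 follows [8, Lemma 3.6], and the extremal choice in Lemma 3.2 adapts [8, Lemma 4.5]. Packing jumps, and building a clique by permuting paths, are familiar from proofs of the Flat Wall Theorem [2, 5, 7, 10]. Nests, strips, the attachment of handles and crosscaps along strips, and the final step that makes the decomposition central are modelled on [8].

## 2. Notation and the statement to be proved

### 2.1 Societies and decompositions

A *linkage* is a set of disjoint paths, and its *order* is its size. An *$X$–$Y$ path* meets $X$ only in its first vertex and $Y$ only in its last. We use Menger's theorem in its augmenting form [3, Section 3.3]: if $\mathcal L$ is an $X$–$Y$ linkage and there is one of larger order $t$, then there is one of order $t$ whose ends in $Y$ include those of $\mathcal L$. We also use the theorem of Erdős and Szekeres [4] that $(t-1)^2+1$ distinct numbers contain a monotone subsequence of length $t$.

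A *bridge* of a subgraph $J$ is either an edge outside $J$ with both ends in $J$, or a component of $G-V(J)$ with its edges to $J$. Its vertices in $J$ are its *attachments*.

A *society* $(G,\Omega)$ is a graph with a cyclically ordered set $\Omega$ of vertices. An *$\Omega$-path* has distinct ends in $\Omega$ and no other vertex there. A *transaction* is a linkage of $\Omega$-paths between two disjoint segments of $\Omega$. The *depth* of the society is the largest order of a transaction. A *cross* is a pair of disjoint $\Omega$-paths whose ends alternate.

A *$\Sigma$-decomposition* of $G$ is a drawing of $G$ in the surface $\Sigma$, with crossings, together with a family of closed disks. Every edge lies in the interior of a disk. Distinct disks meet only in vertices on their boundaries, and the boundaries meet the drawing only in vertices.

Vertices interior to no disk are *nodes*. A disk with its nodes removed is a *cell* $c$, and $\sigma(c)$ is the subgraph drawn in that disk. A cell with at least four nodes is a *vortex*; with the cyclic order of its nodes it defines a society. The *breadth* of the decomposition is the number of vortices, and its *depth* is the largest depth of a vortex. Deleting vertices increases neither.

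A *rendition* of $(G,\Omega)$ is a decomposition of $G$ in a disk whose boundary carries exactly the vertices of $\Omega$, in order. It is *cylindrical* if one cell is distinguished and no other cell is a vortex. A society is *rural* if it has a vortex-free rendition. The two disjoint paths theorem of Jung, Seymour, Shiloach and Thomassen takes the following form [9].

**Theorem 2.1.** *A society is rural if and only if it has no cross.*

A path between nodes, or a cycle not contained in one cell, is *grounded* if it uses no edge of a vortex or of the distinguished cell. Its *track* is a curve through its nodes, in order, that runs just beside the cells it uses. Two disjoint paths cannot both traverse a cell with at most three nodes. Hence disjoint grounded paths have disjoint tracks, and the usual planarity arguments apply to them. For example, disjoint paths across a vortex-free annulus preserve cyclic order.

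Cutting along tracks splits the graph into edge-disjoint pieces that share only the nodes on those tracks. Conversely, decompositions can be glued along arcs that carry the same nodes in the same order.

### 2.2 Walls

Take the grid on $[2r]\times[r]$, keep the edge from $(x,y)$ to $(x,y+1)$ only when $x+y$ is odd, and delete the two vertices of degree one. An *$r$-wall* is a subdivision of the resulting graph. The images of its vertices of degree two are *pegs*. The subdivided graph does not determine the pegs, and as in [7, 8] we are free to choose them.

A wall has $r$ horizontal and $r$ vertical paths. A horizontal and a vertical path meet in a path, which we call a *junction*. A *rectangle* is a cycle formed from two horizontal and two vertical paths. A *subwall* of $W$ is a wall whose horizontal and vertical paths are subpaths of those of $W$. The wall $W$ *grasps* a model of $K_p$ if every branch set includes $p$ junctions, no two on the same horizontal or vertical path.

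A wall $W'$ with outer cycle $C$ is *flat in* a decomposition if there is a closed disk $\Delta$ with the following properties:

- its boundary meets no cell;
- the nodes on its boundary lie on $C$ and include all pegs;
- it contains no vortex;
- $W'-V(C)$ is drawn in its cells.

Let $W$ be an $R$-wall. A decomposition of $G-A$ is *$W$-central* if there is no cell $c$ and separation $(X,Y)$ of $G-A$ such that $|X\cap Y|+|A|<R$, $Y\subseteq V(\sigma(c))$, and $Y\setminus X$ includes a horizontal and a vertical path of $W$.

We prove the following.

**Theorem 2.2.** *Let $p\ge5$, $r\ge2$ and $R\ge p^{24}r+p^{100p^7}$. Let $W$ be an $R$-wall in $G$ that grasps no model of $K_p$. Then the conclusion of Theorem 1.1 holds with $|A|$ and the depth at most $p^{100p^7}$, with Euler genus less than $p(p-1)$, and with breadth less than $\binom p2$.*

This implies Theorem 1.1. For $p\le4$ the wall itself contains a grasped model of $K_p$, and for $r<2$ we may use $r=2$.

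From Section 4 on, $G,W,p,r$ are as in Theorem 2.2, and
$$K=\tbinom p2,\qquad h=p+3,\qquad m=4p^4,\qquad d=5p^4,\qquad \alpha=250p^{12},\qquad N=30d\alpha .$$
Note that $d\ge m+2h$, $N\le p^{23}$ and $5N\le p^{24}$.

## 3. Societies without a crooked transaction

A member of a transaction is *peripheral* if its ends are consecutive in the cyclic order of all the ends. A nonempty transaction with no peripheral member is *crooked*. Thus a cross is a crooked transaction of order two.

A peripheral path must use the last end in one segment and the first end in the other. So deleting a path that uses none of the four extreme ends preserves crookedness, and we obtain:

(3a) *If $n\ge4$, every crooked transaction of order at least $n$ includes one of order $n$.*

**Lemma 3.1.** *Let $\mathcal P$ be a crooked transaction of order $n$, where $n=2$ or $n\ge4$. Let $R_1,R_2$ be disjoint paths, each running from $\Omega\setminus V(\mathcal P)$ to an internal vertex of a member of $\mathcal P$ and otherwise avoiding $\Omega$ and $\mathcal P$. Then $\mathcal P\cup R_1\cup R_2$ contains a crooked transaction of order $n$ that omits an edge of $\mathcal P$ incident with $R_1$ or $R_2$.*

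*Proof.* Let $R_1$ run from $w$ to $P\in\mathcal P$, and let $u,v$ be the ends of $P$. Let $X\ni u$ and $Y\ni v$ be complementary segments between which $\mathcal P$ runs.

The ends of $\mathcal P-P$ cut $\Omega$ into gaps. Two of these, the *end gaps*, lie between an end in $X$ and an end in $Y$. Call a gap *tight* if it is bounded by the two ends of one path. Only end gaps can be tight. As $\mathcal P$ is crooked, $u$ and $v$ lie in different gaps, and every tight gap contains one of them.

Using $R_1$, we can replace $P$ by a path from $w$ to $u$ or from $w$ to $v$. If $w$ shares a gap with $u$ or $v$, one of these choices leaves the pattern of ends unchanged. This always happens when $n=2$.

Otherwise, assume by symmetry that $w\in X$. The path from $w$ to $v$ works unless the gap of $u$ is tight. If it is tight, we can move the border between $X$ and $Y$ past $u$. Then the path from $w$ to $u$ works unless the gap of $v$ is also tight.

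So we may assume that both gaps are tight. Then $P$ crosses all other members, and two of them cross only $P$. At most one member of $\mathcal P$ has this property. Applying the same argument to $R_2$, we may therefore assume that it also ends on $P$ and starts outside the end gaps.

Delete the part of $P$ between $R_1$ and $R_2$, and continue the two remaining pieces along $R_1$ and $R_2$. Since $u$ and $v$ lie in the two end gaps, this is a crooked transaction of order $n+1$. Now apply (3a). ∎

**Lemma 3.2.** *Let $n=2$ or $n\ge4$. Let $(G,\Omega)$ have a cylindrical rendition with distinguished cell $c_0$, and let $F$ be the subgraph formed by the nodes and the other cells. Let $T\subseteq\Omega$ satisfy the following.*

(∗) *For every path $P$ in $F$ from $\Omega\setminus T$ to a node of $c_0$, and every set $Y$ of at most $4n$ vertices, $F$ contains a path from $T$ to $P$ that avoids $Y$ and $\Omega\setminus T$.*

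*If $(G,\Omega)$ has a crooked transaction of order $n$, then it has one with all ends in $T$.*

*Proof.* Every member of a crooked transaction uses an edge of $\sigma(c_0)$. Otherwise its track would cut off a vortex-free disk, and an innermost member in that disk would be peripheral.

The *core* of a member is its shortest subpath containing all its edges in $\sigma(c_0)$. The two remaining subpaths are its *legs*. Choose the transaction so that the union $M$ of the cores has as few edges as possible. Let $U$ be the set of the $2n$ ends of the cores; these are nodes of $c_0$. Any $2n$ disjoint paths in $F$ from $\Omega$ to $U$, otherwise avoiding $M$ and $\Omega$, can serve as legs, because they preserve the cyclic order.

Suppose $F$ has an $\Omega$–$V(M)$ linkage of order $2n+2$. By augmenting the legs, we may take it to consist of new legs and two paths $R_1,R_2$ ending in $V(M)\setminus U$. Lemma 3.1 then gives a crooked transaction whose cores form a proper subgraph of $M$, a contradiction. So some set $Y$ of at most $2n+1$ vertices separates $\Omega$ from $M$ in $F$.

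It remains to link $U$ to $T$ in $F'=F-(V(M)\setminus U)-(\Omega\setminus T)$. Let $Y'$ be any set of fewer than $2n$ vertices, and take a leg $P$ avoiding $Y'$. If $P$ ends in $T$, then $Y'$ does not separate $U$ from $T$ in $F'$. Otherwise (∗) gives a path from $T$ to $P$ avoiding $Y\cup Y'$ and $\Omega\setminus T$. This path avoids $M$ because it avoids $Y$, so again $Y'$ does not separate $U$ from $T$. Menger's theorem finishes the proof. ∎

**Theorem 3.3.** *Let $n\ge4$. A society with no crooked transaction of order $n$ has a rendition of breadth at most one and depth less than $14n$.*

*Proof.* We use induction on $|V(G)|$. If $(G,\Omega)$ has depth less than $14n$, put all of $G$ in one cell. Otherwise take a transaction of order $14n$. By (3a) we can remove peripheral paths until fewer than $n$ paths remain. The removed paths include pairwise non-crossing paths $P_1,\dots,P_{13n}$, which we number from left to right.

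Let $J$ consist of these paths and the vertices of $\Omega$. Give the vertices of $P_i$ *position* $i$, and give the other vertices of $\Omega$ the appropriate half-integer positions. The positions of the attachments of any bridge of $J$ differ by less than $n$. Otherwise there would be an $\Omega$-path crossing $n-1$ of the $P_i$ and disjoint from them, and these $n$ paths would be crooked.

Let $G_1$ consist of the part of $J$ in positions at most $6n$, together with all bridges that have an attachment in position at most $5n$. Define $G_2$ symmetrically from the right. These graphs are disjoint. If both contained a cross, then the two crosses and $n-4$ of the paths $P_{6n+1},\dots,P_{7n}$ would be crooked. So we may assume that $(G_1,\Omega\cap V(G_1))$ has a vortex-free rendition.

Edges outside $G_1$ meet $G_1$ only in positions greater than $5n$, and hence only to the right of the track of $P_{4n+4}$. Cut off the piece to the left of the track of $P_2$. Let $(G^*,\Omega^*)$ be the remaining society, in which the nodes of that track replace the lost segment of $\Omega$.

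This society has a cylindrical rendition: keep the cells between the two tracks, and put everything else in the distinguished cell. Condition (∗) holds for $T=\Omega\cap\Omega^*$. Indeed, a path as in (∗) meets each of the $4n+1$ paths $P_3,\dots,P_{4n+3}$, and these have their ends in $T$.

By Lemma 3.2, a crooked transaction of order $n$ in $(G^*,\Omega^*)$ would give one in $(G,\Omega)$. So there is none. Since $P_1$ was cut off, we may apply induction to $(G^*,\Omega^*)$ and glue the piece back. ∎

## 4. Gadgets yield clique minors

A *mesh* is a union of disjoint paths called *rows* and disjoint paths called *columns*. Each row meets each column in a path, and contracting these intersections gives a subdivided grid. A *cylindrical mesh* is defined in the same way from a cylindrical grid; it has concentric *cycles* and radial *spokes*.

A *hub* is a mesh with $3p$ rows whose intersections are junctions of $W$. Its rows lie on distinct horizontal paths and its columns on distinct vertical paths, or the other way round. Each column has a *terminal*, its end on the first row. A *lead* is a path that starts at a terminal and is otherwise disjoint from the hub.

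A *site* is a cylindrical mesh with $h$ cycles, disjoint from the hub, together with $m$ disjoint leads. Each lead ends by running inward along a spoke, and otherwise avoids the mesh. There may be further spokes.

A *gadget* is one of the following:

- two disjoint sites and a path joining their innermost cycles; or
- one site and two disjoint paths that join the inner ends of four spokes in alternating order.

In both cases the additional paths avoid the hub, and meet the sites only in their ends.

**Lemma 4.1.** *No hub has $K$ disjoint gadgets.*

*Proof.* Suppose it has. Contract the intersections in the hub and in the sites. There are at most $p^2$ sites.

Sweep along the first row of the hub until $4p^2$ terminals of one site have been passed. Keep these, discard that site's other terminals and all other passed terminals, and continue. Since $m=p^2\cdot4p^2$, every site gets $4p^2$ terminals, and different sites occupy disjoint intervals. By the Erdős–Szekeres theorem, each site has $2p$ of these leads that occur in the same order along the hub and around the site. Call them $a_1,\dots,a_p,b_p,\dots,b_1$, from left to right.

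We build $p$ disjoint connected *wires* that visit the sites from left to right. Rows $2,\dots,p+1$ of the hub carry nested paths joining $b_l$ of each site to $a_l$ of the next.

Inside a site, fix an index $i$. Using the outermost $p-1$ cycles, join $a_l$ to $b_l$ by nested arcs, round one side of the site for $l<i$ and round the other side for $l>i$. The spokes $a_i$ and $b_i$ remain free. In a gadget of the first kind, we let the wire entering at $a_i$ take the whole innermost cycle and leave at $b_i$. Thus such a gadget makes any prescribed pair of wires adjacent.

In a gadget of the second kind, we leave $a_{i+1}$ and $b_{i+1}$ free as well. Within the innermost four cycles, link these four spokes to the ends of the two additional paths. This is possible by Menger's theorem, since any three vertices miss one of the cycles and one spoke from each set of four. The linkage preserves cyclic order, so the wires in positions $i$ and $i+1$ are exchanged. These two wires are also adjacent, through the first row of the hub.

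The order of $p$ objects can be reversed by $K$ exchanges of neighbours, in which each pair is exchanged once. Let the gadgets of the second kind perform an initial part of this sequence. Assign the remaining pairs of wires to the gadgets of the first kind. Now all wires are pairwise adjacent.

Finally, extend the wire starting at $a_l$ of the first site down its hub column to row $2p+2-l$. From there take steps alternately right and down, until $p$ junctions on a diagonal have been collected. Along this staircase, column number minus row number takes only two consecutive values, and these grow by at least two with $l$. So the extensions are disjoint, and they avoid the rest of the construction. Hence $W$ grasps a model of $K_p$, a contradiction. ∎

## 5. Finding a flat block

**Lemma 5.1.** *Let $U_1,U_2,\dots$ be disjoint paths in a graph $H$. Suppose we are given a reflexive symmetric relation "near" on them, such that each is near at most $D$ of them; the other pairs are "far". A* jump *is a path that joins two far $U_i$ and has no internal vertex on any $U_i$. For every $k\ge1$, one of the following holds.*

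(i) *There are $k$ disjoint paths with ends on $2k$ pairwise far $U_i$, and with no internal vertex on any $U_j$ near one of these.*

(ii) *There is a set $Z$ of at most $8k^2D^2$ vertices such that, for all but at most $8k^2D^2$ indices $i$, no jump in $H-Z$ has an end on $U_i$.*

*Proof.* Take a maximal set of disjoint jumps whose ends lie on pairwise far $U_i$. We may assume there are fewer than $k$. Let $\mathcal B$ consist of the $U_j$ near one of these $U_i$, and let $\mathcal B'$ consist of the $U_j$ near a member of $\mathcal B$. Then $|\mathcal B'|\le2kD^2$.

Let $F$ be the union of the chosen jumps and the members of $\mathcal B$. It is a union of at most $3kD$ paths. Call each $U_i\notin\mathcal B'$ a *source*. By maximality, every jump from a source meets $F$.

Delete the members of $\mathcal B'\setminus\mathcal B$ and contract each source to a vertex. Suppose there are $6k^2D^2$ disjoint paths from the sources to $F$. Then $2kD$ of them end on the same one of the paths forming $F$, and $2k$ of these have pairwise far sources. Joining them in consecutive pairs along that path gives (i).

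Otherwise fewer than $6k^2D^2$ vertices separate the sources from $F$. Let $Z$ consist of those that are not contracted sources. Then (ii) holds, the exceptions being the members of $\mathcal B'$ and the sources in the separator. ∎

A *frame* is a mesh with columns $Q_1,\dots,Q_N$ and rows numbered $-h,\dots,-1,1,\dots,h$, in which the columns are continued beyond row $h$ by disjoint leads to a hub. The hub and the leads otherwise avoid the mesh.

Let $I$ be an interval of at least $m$ columns, with at least $h$ further columns on each side. It determines the *site around $I$*. The $i$th cycle of this site is formed by rows $\pm i$ and the two columns at distance $i$ from $I$. Its spokes are the upper and lower parts of the columns in $I$.

A subgraph $H$ of $G$ is *inside* the frame if it avoids the hub, the leads and the rows, and each $U_i=H\cap Q_i$ is a nontrivial path between rows $-1$ and $1$.

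Divide the columns into $6\alpha$ *blocks* of $5d$ consecutive columns. In a given block, let $I_0$ consist of two central columns. Let $I_1$ and $I_2$ consist of the columns within distance $d$ and $2d$ of $I_0$. The block has at least $h$ further columns on each side of $I_2$.

Given $Z\subseteq V(H)$, consider the bridges of $\bigcup U_i-Z$ in $H-Z$. For $t=0,1$, let $S_t$ be the union of the $U_i$ in $I_{t+1}$ and all bridges with an attachment in $I_t$. The block is *good* if:

- $Z$ avoids its columns;
- no bridge attaches both to one of its columns and to a column at distance more than $d$ from that one;
- $S_1$ is rural with respect to the ends of the $U_i$ in $I_2$, ordered as around a rectangle.

The graphs $S_1$ of distinct blocks satisfying the first two conditions are disjoint.

**Lemma 5.2.** *If $H$ is inside a frame, there is a set $Z\subseteq V(H)$ with $|Z|\le\alpha$ for which all but at most $2\alpha+K$ blocks are good.*

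*Proof.* Apply Lemma 5.1 with $k=K+2$, calling $U_i$ and $U_j$ near when $|i-j|\le d$. Then $8k^2D^2\le\alpha$.

Suppose (i) holds. Discard the at most two paths that have an end on one of the first or last $d$ columns. For each remaining end, say on $U_i$, take the site around $Q_i,\dots,Q_{i+m-1}$, and extend the path along $Q_i$ to row $1$. This gives $K$ disjoint gadgets, contrary to Lemma 4.1.

So (ii) holds, and at most $2\alpha$ blocks violate one of the first two conditions. If another block violates the third, then $S_1$ has a cross by Theorem 2.1. This cross forms a gadget with the site around $I_2$. By Lemma 4.1, that happens for fewer than $K$ blocks. ∎

Two applications of Lemma 5.2 give the version of the Flat Wall Theorem that we need.

**Lemma 5.3.** *Suppose $R\ge N(w+10p)$. There are a set $A_0$ of at most $2\alpha$ vertices and a decomposition of $G-A_0$ in the sphere, with a distinguished cell $c_0$ and no other vortex. Moreover, there is a part $W_0$ of $W$, spanned by $w$ consecutive horizontal and $w$ consecutive vertical paths and avoiding $A_0$ and $\sigma(c_0)$, such that:*

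(i) *every junction of $W_0$ contains a node;*

(ii) *every rectangle of $W_0$ is grounded, and its track bounds a disk that avoids $c_0$ and contains the part of $W_0$ enclosed by the rectangle.*

*Proof.* Form a frame in $W$ whose columns lie on every $(w+10p)$th vertical path. Place its hub and positive rows along the top of $W$, and its negative rows along the bottom. Let $O_1$ consist of the hub, the leads and the frame, except for the parts of the columns strictly between rows $-1$ and $1$. This graph has two components and maximum degree three.

Apply Lemma 5.2 to $G-V(O_1)$, obtaining $Z_1$. Choose a good block such that $Z_1$ avoids the part $W^*$ of $W$ between its two central columns and strictly between rows $\pm1$. Let $S^*$ be its graph $S_1$, and fix a vortex-free rendition of $S^*$. Note that $W^*\subseteq S^*$.

Consider a rectangle $C$ in the interior of $W^*$. Four disjoint paths join its corners to the boundary of the rendition, so $C$ is grounded. These paths divide the outside of its track into four regions, each touching one side of $C$. The part of $W^*$ enclosed by $C$ attaches to all four sides, so it is drawn inside the track. The rest of $W^*-V(C)$ is joined to the boundary, so it is drawn outside.

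Let $\Gamma(C)$ be the subgraph drawn in the disk bounded by the track. Then $\Gamma(C)\cup C$ is connected. Every edge of $G-Z_1-V(O_1)$ at a vertex of $\Gamma(C)$ off the track belongs to $\Gamma(C)$. It remains to deal with edges to $O_1$.

Form a second frame in $W^*$, with horizontal and vertical exchanged, and with columns on every $(w+4)$th horizontal path. Its hub and rows use $5p+6$ vertical paths, and we place them so that at least $w+4$ remain between rows $\pm1$. Define $O_2$ as we defined $O_1$, and apply Lemma 5.2 to $G-Z_1-V(O_2)$, obtaining $Z_2$.

For each block of the second frame, let $C$ be the rectangle formed by its two central columns and the outermost vertical paths between rows $\pm1$. The graphs $\Gamma(C)\cup C$ are pairwise disjoint and avoid $O_2$, so $Z_2$ meets at most $\alpha$ of them. Also, $O_1-Z_2$ has at most $2\alpha+2$ components, each contained in a single bridge.

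Since $5\alpha+K+2<6\alpha$, there is a good block such that $Z_2$ avoids $\Gamma(C)\cup C$ and the graph $S_0$ of the block avoids $O_1$. The connected graph $\Gamma(C)\cup C$ meets the second frame only in the two central columns. Hence it lies in $S_0$ and has no neighbour in $O_1-Z_2$.

Put $A_0=Z_1\cup Z_2$. Keep the drawing of $\Gamma(C)$, and put the rest of $G-A_0$ in one cell $c_0$. Choose $W_0$ strictly inside $C$. We have already shown (ii). For (i), four disjoint paths leave each junction and reach the outside of $C$. So the junction cannot lie in the interior of a cell with at most three nodes. ∎

## 6. Growing the surface

Put
$$L=p^5,\qquad s_\nu=p^{70(K(L+1)+1-\nu)},\qquad w=5r+p^{80p^7}.$$
Then $s_0\le p^{70p^7}$ and $R\ge N(w+10p)$, so Lemma 5.3 applies.

Set aside the outermost $2s_0$ concentric rectangles of $W_0$. Let $\Delta_0$ be the disk that Lemma 5.3(ii) gives for the next rectangle, and let $W_1$ be the part of $W_0$ that this rectangle encloses. Fix a hub with $2s_0$ columns along the top of $W_1$. From now on, all leads and gadgets refer to this hub.

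### 6.1 Configurations

A *configuration* with $k$ gadgets and $b$ holes consists of the following.

**(C1)** A set $A\supseteq A_0$, a closed surface $\Sigma\supseteq\Delta_0$ with $b$ open disks called *holes*, and edge-disjoint graphs $G_0,H$ with $G_0\cup H=G-A$. The graph $G_0$ has a vortex-free decomposition in the complement of the holes, which agrees on $\Delta_0$ with that of Lemma 5.3. The nodes on the boundaries of the holes are exactly the vertices of $G_0\cap H$.

**(C2)** For each hole, a *nest* of disjoint grounded cycles $C_1,C_2,\dots$, and disjoint leads in $G_0$ that end on $C_1$ and form a cylindrical mesh with these cycles. The tracks of the cycles bound increasing disks, which avoid $\Delta_0$ and contain the closed hole in their interiors. The *territory* of the hole consists of the cycles, the leads, and the part of $G_0$ drawn in these disks. Territories are pairwise disjoint.

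**(C3)** A set of $k$ disjoint gadgets in $G$, disjoint from $H$ and from all territories.

**(C4)** The Euler genus of $\Sigma$ is at most $2k$, and $|A|\le(k+2)\alpha$.

The *size* of a configuration is the least number of cycles or of leads at any hole, and is infinite if there is no hole. The rectangles set aside above, with the vertical paths that continue the hub columns upward, give a configuration with no gadget, one hole and size $2s_0$.

Let $H_\ell$ be the union of $H$ and the subgraphs drawn in the $\ell$th disks of all holes. Let $\bar H_\ell$ be the union of $H_\ell$ and all $\ell$th cycles. Let $\Omega_\ell(c)$ be the cyclically ordered set of nodes on the $\ell$th track around the hole $c$.

To *absorb $\ell$ levels* is to enlarge every hole to its $\ell$th disk, replace $H$ by $H_\ell$, drop the first $\ell$ cycles, and shorten the leads. At the same time we may move any set $Z\subseteq V(\bar H_\ell)$ into $A$. This preserves (C1)–(C3).

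A *bundle of level $\ell$* is a linkage in the union of $\bar H_\ell$ and the leads, with all ends at terminals. Thus each member follows a lead to level $\ell$ and returns along another. A bundle is *crooked* if all its leads belong to one hole, and its ends form the pattern of a crooked transaction around that hole.

**Lemma 6.1.** *Let $t=2$ or $t\ge4$, let $\ell\ge4t+2$, and let the size be at least $\ell$. If $(H_\ell,\Omega_\ell(c))$ has a crooked transaction of order $t$, then $c$ has a crooked bundle of order $t$ and level $\ell$.*

*Proof.* Keep the cells in the $\ell$th disk of $c$, and put the rest of $H_\ell$ in a distinguished cell. Let $T$ consist of the last node of each lead on the $\ell$th track. A path as in (∗) meets $C_1,\dots,C_{\ell-1}$, and any $4t$ vertices miss one of these cycles and one lead. So Lemma 3.2 gives a crooked transaction with ends in $T$.

Before reaching $T$, a lead meets $H_\ell$ only in nodes of the track and in cells with two such nodes. Hence this part of the lead meets no member of the transaction, except possibly the one that ends on it. We can therefore extend the members along their leads. ∎

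A hole $c$ is *linked* if $H_{10}$ contains a path from $\Omega_{10}(c)$ to $\Omega_{10}(c')$ for some other hole $c'$. It is *essential* if it is linked or $(H_{10},\Omega_{10}(c))$ has a cross.

**Lemma 6.2.** *The following hold as long as the size remains at least $m$.*

(a) *Absorbing levels, without deleting vertices, keeps essential holes essential.*

(b) *Fewer than $K$ holes are essential but not linked.*

(c) *After absorbing ten levels, we can fill all holes that were not essential. All remaining holes are essential, and $A$, $\Sigma$ and the gadgets are unchanged.*

*Proof.* (a) A path between two holes extends outward along cycles and leads. A cross extends outward by Lemma 6.1.

(b) At each such hole, Lemma 6.1 gives two crossing paths, which form a gadget with the cycles $C_{11},\dots,C_{10+h}$ and the leads. These gadgets are disjoint because the holes are not linked. Apply Lemma 4.1.

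(c) If $c$ is not essential, the components of $H_{10}$ meeting $\Omega_{10}(c)$ reach no other hole. They form a rural society by Theorem 2.1, so we can draw them in the enlarged hole. This does not affect the paths that make other holes essential, so (a) applies. ∎

### 6.2 Flattening a bundle

For the rest of this section, let $s\ge p^{70}$ and
$$n=p^{64}s,\qquad j=Ln,\qquad g=j+11,\qquad q=6s(\alpha+3).$$
We consider a configuration of size at least $p^{70}s$ with $b\le L$ holes, all essential.

The *middle* of a member of a bundle of level $j$ is its subpath in $H_g$ between the last nodes of its two leads on the $g$th tracks.

A *strip* in $H_g-Z$ has as its *columns* members $Q_1,Q_2,\dots$ of such a bundle. It is a subgraph $S$ with a vortex-free rendition in a rectangular disk, such that:

- the top and bottom sides carry two segments of the $g$th tracks, and $S$ contains no other node of those tracks;
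- the nodes on the left and right sides lie on the first and last column, and the middles of the other columns run from top to bottom in order;
- every edge of $H_g-Z$ at a vertex of $S$ off the left and right sides belongs to $S$;
- $Z$ avoids the columns and the two arcs of $g$th cycles along the top and bottom, and $S$ together with these columns and arcs is connected.

Cutting a strip along the tracks of two columns gives another strip.

**Lemma 6.3.** *Let $\mathcal Q$ be a bundle of level $j$ and order $n$. Suppose its members run from "top" leads to "bottom" leads, where these belong either to two different holes or to disjoint segments around one hole. Then there are a set $Z\subseteq V(\bar H_g)$ with $|Z|\le\alpha$ and a strip in $H_g-Z$ with $q$ columns from $\mathcal Q$. At least $2s$ top leads lie on each side of the strip.*

*Proof.* Order $\mathcal Q$ by its top leads. From the middle third, choose $N^2$ members spaced $q+\alpha$ apart. This is possible because $3N^2(q+\alpha)\le n$. By the Erdős–Szekeres theorem, $N$ of them have their bottom leads in monotone order.

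These $N$ paths form a frame with the top and bottom arcs of the cycles at levels $g+1,\dots,g+h$. The graph $\bar H_g$ is inside this frame. Let $Z$ be given by Lemma 5.2. We choose a good block with two further properties.

First, $Z$ should avoid the top and bottom arcs between its columns at levels $j+1,\dots,g$. This excludes at most $\alpha$ blocks. Each piece of such an arc between consecutive columns then lies in a bridge attached to both. So $S_0$ meets these arcs only between the extreme columns of $I_1$.

Second, $S_0$ should meet the $g$th cycles nowhere else. Delete $Z$ and the $N$ columns from these cycles. At most $L+\alpha$ of the resulting pieces have no neighbour on a column, and each of these excludes at most one block. The other pieces cause no violation, by the second condition on good blocks. In total, fewer than $6\alpha$ blocks are excluded.

Add to $S_0$ the top and bottom arcs at levels $j+1,\dots,g$ between the extreme columns of $I_1$, and let $S$ be the part of the result in $H_g$. Then $S\subseteq S_1$. Let $\Omega_S$ consist of the nodes on the two arcs at level $g$, ordered as around a rectangle.

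**Claim.** *$(S,\Omega_S)$ is rural.*

Consider the two sectors bounded by the tracks at levels $j+1$ and $g$, and by the tracks of the two columns just outside $I_1$. Those columns avoid $S$. Keep the drawing of $S$ in these sectors, and put the rest of $S$ in a distinguished cell. This is a cylindrical rendition of $(S,\Omega_S)$.

Let $T$ consist of the ends of the middles of the columns in $I_1$. A path as in (∗) meets the nine arcs at levels $j+2,\dots,j+10$ in one sector, and each of these arcs meets all columns of $I_1$. So (∗) holds for transactions of order two.

By Lemma 3.2, a cross in $(S,\Omega_S)$ would give a cross with ends in $T$. As in Lemma 6.1, that cross would extend along the columns to their ends in $S_1$. This is impossible because $S_1$ is rural. Theorem 2.1 now proves the claim.

Cut a vortex-free rendition of $(S,\Omega_S)$ along the tracks of the two columns of $I_0$. A vertex of $S$ incident with an edge of $H_g-Z$ outside $S$ lies on another column, or on an arc between two other columns. It is therefore drawn outside the central piece. So the central piece is a strip.

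Finally, consider the members of $\mathcal Q$ whose top leads lie between the two columns of $I_0$ and which avoid $Z$. Their middles start in the strip. They cannot leave it, because they avoid its sides. Hence they cross it from top to bottom, in order. Together with the two sides they give at least $q$ columns, and we cut down to exactly $q$. ∎

### 6.3 Making progress

**Lemma 6.4.** *Suppose $b<L$, and there is a bundle of level $j$ and order $n$ that is crooked or runs between two different holes. Then there is a configuration of size at least $s$ in which all holes are essential. It has either $k+1$ gadgets and at most $L$ holes, or $k$ gadgets and $b+1$ holes.*

*Proof.* Take $Z$ and a strip with columns $Q_1,\dots,Q_q$ from Lemma 6.3. To *attach* the strip, absorb $g$ levels, delete $Z$, and glue the strip to the surface along its top and bottom sides. Remove the strip from $H$, except for the nodes on its left and right sides. The old hole or holes at its ends are replaced by one or two new boundary circles, which we regard as bounding new holes.

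For $1\le i\le2s$, take the cycle or cycles at level $g+i$ met by the columns. Remove their top and bottom arcs between $Q_{i+1}$ and $Q_{q-i}$, and join the loose ends along these two columns. This gives a nest of $2s$ cycles around each new hole. The old leads that pass beside the strip cross these cycles in order, and we take the new leads from among them.

The new territories avoid the columns $Q_{2s+2},\dots,Q_{q-2s-1}$, the arcs between these columns, and the parts of the old cycles above level $g+2s$ that are off the new leads. We use these to build a gadget. Let $Q_a,\dots,Q_{a'}$ be $m$ consecutive columns in the centre.

**Case 1: the strip joins two holes.** The holes merge and the Euler genus grows by two. Use $2s$ spare top leads for the new nest, and put $e=g+2s$.

At the bottom hole, the cycles at levels $e+h+1,\dots,e+2h$ form a site with the bottom leads of the central columns. The cycles at levels $e+1,\dots,e+h$, taken in reverse order, form a second site. Its leads are the same central columns, followed from their top terminals through the strip. A piece of $Q_a$ joins the innermost cycles of the two sites, at levels $e+h$ and $e+h+1$. This is a new gadget.

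**Case 2: the strip joins a hole to itself with a twist.** There is one new hole and the Euler genus grows by one. Write $x_i$ and $y_i$ for the top and bottom leads of $Q_i$, so that they occur in the order $x_1,\dots,x_q,y_1,\dots,y_q$. Use $2s$ leads between $y_q$ and $x_1$ for the new nest, and put $e=g+2s+h$.

For $1\le i\le h$, form a cycle from:

- the arc of $C_{e+i}$ from $x_{a-i}$ to $y_{a'+i}$,
- the arc of $C_{e+1-i}$ from $x_{a'+i}$ to $y_{a-i}$, and
- the parts of $Q_{a-i}$ and $Q_{a'+i}$ that join the ends of these arcs through the strip.

Both arcs are taken to pass $x_q$ and $y_1$, so they avoid the new leads. These $h$ cycles are disjoint; they bound nested Möbius bands. The leads of the central columns cross them in order, along the first kind of arc, so we have a site. The remaining parts of $Q_a$ and $Q_{a'}$ join four of its spokes in alternating order. This is a new gadget.

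**Case 3: the strip joins a hole to itself without a twist.** The hole splits in two and the genus is unchanged. Give each new nest all the old leads on its side of the strip.

Divide the columns into $\alpha+3$ groups of $6s$. Ignore the first and last group, and remove $h$ columns from each end of every other group. This gives $\alpha+1$ disjoint substrips, each with at least $4s+2$ columns. Each has a site around it, with rows at levels $g+1,\dots,g+h$.

Suppose each substrip has an edge of $H_g$ to $Z$. Then two of them have an edge to the same vertex $z\in Z$. By the last condition on strips, a path through $z$ joins the innermost cycles of their sites. This is a new gadget.

Whenever we have found a new gadget, (C3) and (C4) hold with $k+1$, and Lemma 6.2(c) completes the proof.

There remains the possibility that some substrip in Case 3 has no edge to $Z$. It is then a strip in $H_g$ itself. We attach this substrip instead, and delete nothing. We obtain $b+1$ holes, and must show that all are essential.

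The bundle is crooked, and every member with an end in the substrip lies in it. Consider the members with an end to its left; there is at least one. If one of them has its other end to the right, the left hole is linked. Otherwise two of them cross, since an innermost one would be peripheral if none did. Either way the left hole is essential, and by symmetry so is the right one.

An old hole that was not linked is unaffected, apart from the absorption. An old hole that was linked is still linked. Indeed, a path from it can enter the strip only through the left or right side, and every node on the boundary of a new hole is joined to the nest of that hole. ∎

**Lemma 6.5.** *If $b=L$, there is a configuration of size at least $s$ with $k+1$ gadgets and at most $L$ holes, all essential.*

*Proof.* Apply Lemma 5.1 in $\bar H_{11}$ to spanning paths of the eleventh cycles, with "near" meaning equal and with parameter $K$. Outcome (i) would give $K$ disjoint gadgets. So outcome (ii) gives a set $Z$ with $|Z|\le8K^2\le2p^4$.

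Absorb eleven levels and delete $Z$. At most $2p^4$ holes are now linked. By Lemma 6.2(b), more than $L-2p^4-K>|Z|$ holes are not essential.

Without the deletion of $Z$, each of these holes $c$ would be essential, by Lemma 6.2(a). So, in the old numbering, $H_{21}$ contains an $\Omega_{21}(c)$–$Z$ path. Two of these paths end at the same vertex. Their union extends along cycles and leads to a path joining the two cycles at level $22$. With the cycles at levels $22,\dots,21+h$ and the leads, this is a new gadget.

Now apply Lemma 6.2(c). Both holes are filled, so the new gadget satisfies (C3), and (C4) holds with $k+1$. ∎

## 7. Proof of Theorem 2.2

Consider configurations with $b\le L$ holes, all essential, and size at least $s_\nu$, where $\nu=k(L+1)+b$. One exists, by Lemma 6.2(c) applied to the initial configuration. Lemma 4.1 gives $k<K$, so we can choose one with $\nu$ maximum.

Put $s=s_{\nu+1}\ge p^{70}$, and define $n$ and $j$ as in Section 6.2. By Lemma 6.5, $b<L$. By Lemma 6.4, there is no bundle of level $j$ and order $n$ that is crooked or runs between two holes.

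**Claim 1.** *A set $Z\subseteq V(H_j)$ with $|Z|\le L^2n$ separates the sets $\Omega_j(c)$ from one another in $H_j$.*

Fix a hole $c$. In the union of $\bar H_j$ and the leads, there are fewer than $Ln=j$ disjoint paths from the terminals of $c$ to the terminals of other holes. So fewer than $j$ vertices meet all such paths. These vertices miss a lead and one of the first $j$ cycles at every hole.

A path in $H_j$ from $\Omega_j(c)$ to another $\Omega_j(c')$ meets the first $j$ cycles of both holes. It therefore contains one of these vertices. Taking the union over all $c$, and keeping only the vertices in $H_j$, proves the claim.

By Lemma 6.1 and Theorem 3.3, each society $(H_j,\Omega_j(c))$ has a rendition of breadth at most one and depth less than $14n$. Restrict it to the components of $H_j-Z$ that meet $\Omega_j(c)$, and draw it in the $j$th disk of $c$. Put the components that meet no $\Omega_j(c)$ in a new cell without nodes, outside $\Delta_0$. Add $Z$ to $A$. We now have a $\Sigma$-decomposition of $G-A$.

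After absorbing $j$ levels and deleting $Z$, no hole is linked. By Lemma 6.2(b), the society inside the $(j+10)$th track is rural for all but fewer than $K$ holes. Redraw those societies without vortices. The resulting decomposition $\delta$ has breadth less than $K$ and depth less than $14n$. It is unchanged on $\Delta_0$. Moreover, the Euler genus is at most $2k<p(p-1)$, and $|A|\le(K+1)\alpha+L^2n$.

Call the union of a horizontal and a vertical path of $W$ a *plus*. Any two pluses intersect. More than $|A|+28n$ horizontal paths pass through $W_1$, and each of them contains a node and meets every plus. Consequently:

(7a) *If $|Y|\le28n$, then every plus has a vertex that is joined to a node by a path in $G-A-Y$.*

Taking $Y$ to be the set of nodes of a cell, we see that a cell other than a vortex contains no plus.

**Claim 2.** *For each vortex $c$, at most $28n$ vertices of $\sigma(c)$ meet every plus contained in $\sigma(c)$.*

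Suppose not. Let $v_1,\dots,v_t$ be the nodes of $c$ in order. For $0\le i\le t$, Menger's theorem gives a set $Y_i$ of fewer than $14n$ vertices separating $\{v_1,\dots,v_i\}$ from $\{v_{i+1},\dots,v_t\}$ in $\sigma(c)$. Some plus in $\sigma(c)$ avoids $Y_i$, and all such pluses lie in a single component $B_i$ of $\sigma(c)-Y_i$.

Choose $i$ least such that $B_i$ contains none of $v_{i+1},\dots,v_t$. If $i=0$, let $Y=Y_0$. Otherwise $B_{i-1}$ contains none of $v_1,\dots,v_{i-1}$, and we let $Y=Y_{i-1}\cup Y_i\cup\{v_i\}$. In both cases some plus in $\sigma(c)$ avoids $Y$, and its component in $\sigma(c)-Y$ contains no node. This contradicts (7a) and proves the claim.

Add the sets from Claim 2 to $A$. No cell now contains a plus, so $\delta$ is $W$-central. Since $n\le s_0\le p^{70p^7}$, both $|A|$ and the depth are at most $p^{100p^7}$. The set $A$ still avoids $W_1$.

It remains to find the flat subwall. In $W_1$, take every fifth horizontal path, starting with an odd-numbered one, and every fifth vertical path, until $r$ of each have been chosen. As five is odd, they form an $r$-subwall $W'$ of $W$.

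By Lemma 5.3(ii), the track of its outer cycle $C$ bounds a vortex-free disk $\Delta\subseteq\Delta_0$ containing $W'-V(C)$. Between consecutive chosen paths, $C$ passes through four junctions of $W$, and each contains a node by Lemma 5.3(i). So all pegs of $W'$ can be chosen among the nodes on the boundary of $\Delta$. Thus $W'$ is flat in $\delta$. ∎
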